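# The optimal mutation rate of a population spreading in a periodic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nonlocal Fisher–KPP model for a population structured in space and in phenotype, in an environment of period $L$. For large $L$, a positive mutation coefficient $m^*(L)$ is known to maximise the spreading speed. We determine its size.

We first prove a sharp two-parameter expansion: the speed falls short of an explicit bound by the sum of a mutation load and a lag load. We deduce that $m^*(L)$ is equivalent to an explicit constant times $L^{-4/3}$, $L^{-1}$, $L^{-3/2}$ or $L^{-6/5}$, according to the geometry of the fitness landscape. The phenotype may have any dimension and may affect the motility. When it does not affect the motility, these four laws cover almost every smooth landscape in which no phenotype is the fittest everywhere. Finally, we show that the optimum is unique for a smooth single peak and large $L$, and that uniqueness and the four laws both fail for Hölder landscapes.

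## 1 Introduction

We ask at what mutation rate a population invades a slowly varying periodic environment most quickly. The simplest form of the model is

$$
\partial_tu=\partial_{xx}u+m\Delta_\theta u+u\big(r(x/L,\theta)-\rho(t,x)\big),\qquad \rho=\int_\Theta u\,d\theta, \tag{1.1}
$$

for $x\in\mathbb R$ and $\theta$ in a bounded domain $\Theta\subset\mathbb R^P$, with Neumann conditions on $\partial\Theta$. Here $u$ is the density of individuals with position $x$ and phenotype $\theta$, the fitness $r$ is $1$-periodic in its first variable, and $m$ is the mutation coefficient. If the population persists, it spreads at a speed $c_{m,L}$.

Mutations allow the front to follow the changes of the environment, but they also produce maladapted individuals. We shall compute both effects and the point at which they balance.

**Periodic environments.** Without the phenotype, Gärtner and Freidlin [8] expressed the spreading speed through principal eigenvalues. Nadin [16] proved that it is nondecreasing in the period. Hamel, Nadin and Roques [10] found its limit for large periods.

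**Structured populations.** Alfaro and Peltier [3] constructed pulsating fronts for weak heterogeneities. Boutillon and Rossi [5] proved well-posedness and a persistence criterion for (1.1).

Our starting point is the work of Boutillon [4]. He established the Freidlin–Gärtner formula for this model and computed the limits of $c_{m,L}$ in each parameter separately. When the motility is independent of the phenotype and no phenotype is the fittest everywhere, he showed that the limits $m\to0$ and $L\to+\infty$ do not commute. He deduced that an optimal coefficient $m^*(L)>0$ exists for large $L$. This argument gives neither its order of magnitude nor its uniqueness.

**Mutation load and lag load.** The same trade-off is classical for environments that vary in time. Ishii, Matsuda, Iwasa and Sasaki [12] found, for two alleles, mutation rates of the order of the inverse period. Lande and Shannon [13] computed the two loads for Gaussian populations under quadratic selection; see [7] for recent work on the selection of intermediate mutation rates. For time-periodic operators, Liu and Lou [14] identified the leading-order limit of the principal eigenvalue when diffusion and frequency vanish together.

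In space, a quadratic fitness along a linear gradient gives an explicit speed [2], from which the exponent $4/3$ can be read. To our knowledge, no law for the optimal coefficient had been proved for general periodic landscapes.

**Questions and layout.** How does the speed depend on $m$ and $L$ jointly? How large is $m^*(L)$? Is it unique? Section 2 states our answers, and Sections 3 to 7 prove them.

We use several known tools. The two bounds of Section 3 are versions of Agmon's identity [1] and of the Donsker–Varadhan principle [6], and are close to the formulas in [11, 16]. We also use the harmonic approximation [17], and we compute the cost of a jump as in the theory of phase transitions [15].

## 2 Main results

Let $\Theta\subset\mathbb R^P$ be a smooth bounded connected open set, and let $\mathbb T=\mathbb R/\mathbb Z$. Except in Theorem 2.7, we assume that

$$
a,\mu,r\in C^2(\mathbb T\times\overline\Theta),\qquad a>0,\quad \mu>0,\quad M:=\max r>0 .
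$$

The symbols $\nabla$ and $D^2$ refer to the variable $\theta$. The general model is $\partial_tu=\mathcal Lu-\rho u$ with Neumann conditions, where

$$
\mathcal Lu=\partial_x\big(a(x/L,\theta)\partial_xu\big)+m\nabla\cdot\big(\mu(x/L,\theta)\nabla u\big)+r(x/L,\theta)u .
$$

Let $k^\lambda=k^\lambda_{m,L}$ be the unique number such that $\mathcal L\Phi=k^\lambda\Phi$ has a positive Neumann solution with $e^{\lambda x}\Phi$ being $L$-periodic. It is continuous in $(\lambda,m,L)$, and it is even, convex and superlinear in $\lambda$. We set

$$
c_{m,L}:=\inf_{\lambda>0}\frac{k^\lambda}{\lambda}.
$$

By [4, Theorem 2.3], which only requires $r$ to be Hölder continuous, this is the spreading speed whenever $k^0>0$. Precisely, let the initial condition be continuous, bounded, nonnegative and nonzero, with support bounded from above. Then $\rho(t,ct)\to0$ for $c>c_{m,L}$, and $\liminf\rho(t,ct)>0$ for $0<c<c_{m,L}$.

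A coefficient $m>0$ is called *optimal* if it maximises $m\mapsto c_{m,L}$.

### 2.1 The maximal speed and the leading phenotype

For $k\ge M$, let

$$
p_k(x):=\min_{\theta\in\overline\Theta}\sqrt{\frac{k-r(x,\theta)}{a(x,\theta)}},\qquad j(k):=\int_0^1p_k .
$$

The function $j$ is strictly concave and $j(k)=O(\sqrt k)$. Its one-sided derivatives are at least $\int_0^1(2\|a\|_\infty p_k)^{-1}$. This integral tends to $+\infty$ as $k\downarrow M$, because $p_M(x)=O(|x-x_0|)$ if $r$ reaches its maximum above $x_0$. Hence $j(k)/k$ has a unique maximiser $\bar k$, and $\bar k>M$. We put

$$
\bar\lambda:=j(\bar k),\qquad \bar c:=\frac{\bar k}{\bar\lambda},\qquad \kappa:=\frac{\bar c}{\bar\lambda},\qquad p:=p_{\bar k},\qquad v:=2ap,\qquad W:=\bar k-r-ap^2\ge0 .
$$

We shall see that $c_{m,L}\le\bar c$ for all $m$ and $L$.

The zeros of $W(x,\cdot)$ are the *leading phenotypes* at $x$. If $a$ is independent of $\theta$, then $W=\max_{\theta'} r(x,\theta')-r$, so they are simply the fittest phenotypes.

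**Definition 2.1.** A position $x$ is *regular* if $W(x,\cdot)$ has a single zero $\bar\theta(x)$, and one of the following holds:

- $\bar\theta(x)\in\Theta$ and $D^2W$ is positive definite there;
- $\bar\theta(x)\in\partial\Theta$, $\nabla W\neq0$ there, and $\bar\theta(x)$ is a nondegenerate minimum of $W(x,\cdot)|_{\partial\Theta}$ (a void condition if $P=1$).

By the implicit function theorem, the regular positions form an open set on which $\bar\theta$ is $C^1$. On compact subsets of it,

$$
|\theta-\bar\theta(x)|^2\le CW(x,\theta). \tag{2.1}
$$

Our standing assumption is:

**(Reg)** Almost every $x$ is regular.

At the other positions, $\bar\theta(x)$ denotes a Borel choice of leading phenotype. We write $\bar v(x)=v(x,\bar\theta(x))$ and $\bar\mu(x)=\mu(x,\bar\theta(x))$. Under (Reg), $j$ is differentiable at $\bar k$, and the relation $\bar kj'(\bar k)=j(\bar k)$ reads

$$
\int_0^1\frac{dx}{\bar v(x)}=\frac1{\bar c}. \tag{2.2}
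$$

### 2.2 The two loads add up

**The mutation load.** Let $\mathfrak a\approx1.0188$ be the lowest eigenvalue of $-d^2/dz^2+|z|$ on $\mathbb R$; thus $-\mathfrak a$ is the first zero of the derivative of the Airy function. We distinguish two cases.

**(Int)** $W>0$ on $\mathbb T\times\partial\Theta$. We then set
$$\sigma:=\tfrac12,\qquad e(x):=\operatorname{tr}\sqrt{\tfrac12\,\bar\mu(x)\,D^2W(x,\bar\theta(x))}.$$

**(Bdy)** $\bar\theta(x)\in\partial\Theta$ for some regular $x$. We then set
$$\sigma:=\tfrac13,\qquad e(x):=\mathfrak a\,\bar\mu(x)^{1/3}\,|\nabla W(x,\bar\theta(x))|^{2/3}.$$

In both cases $A:=\int_0^1e/\bar v$ is positive. The mutation load is $Am^\sigma$.

**The lag load.** A *loop* of winding $N\in\{1,2,\dots\}$ is an absolutely continuous curve $\Gamma=(x,\theta):[0,T]\to\mathbb R\times\overline\Theta$ such that $x(T)=x(0)+N$ and $\theta(T)=\theta(0)$. For $\delta>0$, we define its length and its *excess* by

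$$
|\Gamma|_\delta:=\int_0^T\sqrt{(\bar k-r)\Big(\frac{\dot x^2}{a}+\delta^2\frac{|\dot\theta|^2}{\mu}\Big)}\,dt,\qquad g(\Gamma):=\frac{|\Gamma|_\delta}{N}-\bar\lambda\ge0 .
$$

The lag load is $\mathcal G(\delta):=\inf_\Gamma g(\Gamma)$. We compute it in two cases.

**(Con)** $\bar\theta$ belongs to $H^1(\mathbb T)$ and is not constant. We then set
$$\tau:=1,\qquad B:=\int_0^1\frac{\bar v\,|\bar\theta'|^2}{4\bar\mu}.$$

**(Jmp)** There are finitely many points $x_i$, at least one, such that $\bar\theta$ is $H^1$ on each arc between them. The one-sided limits $\theta_i^\pm$ at $x_i$ are distinct, and they are the only zeros of $W(x_i,\cdot)$. We then set
$$\tau:=\tfrac12,\qquad B:=\sum_id_i,\qquad d_i:=\inf_\gamma\int\sqrt{(W/\mu)(x_i,\gamma)}\,|\dot\gamma|>0,$$
where $\gamma$ ranges over the paths from $\theta_i^-$ to $\theta_i^+$ in $\overline\Theta$.

**Proposition 2.2.** *Assume (Reg). As $\delta\to0$, we have $\mathcal G(\delta)\to0$. Under (Con) or (Jmp), $\mathcal G(\delta)\sim B\delta^{2\tau}$.*

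**Theorem 2.3 (Expansion of the speed).** *Assume (Reg), and (Int) or (Bdy). Assume also that $a$ is independent of $\theta$, or that (Con) or (Jmp) holds. Let $m\to0$ and $mL^2\to+\infty$, at any relative rate. Then eventually $k^0_{m,L}>0$, and*

$$
\bar c-c_{m,L}\ \sim\ \kappa\left[Am^\sigma+\mathcal G\Big(\frac1{L\sqrt m}\Big)\right].
$$

When $a$ is independent of $\theta$, the theorem allows the leading phenotype to jump or to degenerate infinitely often.

### 2.3 The optimal mutation coefficient

**Theorem 2.4 (The four laws).** *Assume (Reg), one of (Int) and (Bdy), and one of (Con) and (Jmp). Then optimal coefficients exist for large $L$. Every choice $m^*(L)$ of them satisfies, as $L\to+\infty$,*

$$
m^*(L)\sim m_L:=\Big(\frac{\tau B}{\sigma A}\Big)^{\frac1{\sigma+\tau}}L^{-\frac{2\tau}{\sigma+\tau}},\qquad
\bar c-c_{m^*(L),L}\sim\kappa\Big(1+\frac\sigma\tau\Big)A\,m_L^\sigma .
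$$

The table lists the four cases. The examples have $a=\mu=1$ and $\Theta=(-2,2)$.

| Leading phenotype | Order of $m^*(L)$ | Order of $\bar c-\max_mc_{m,L}$ | Example of $r$ |
|---|---|---|---|
| interior, continuous | $L^{-4/3}$ | $L^{-2/3}$ | $1-(\theta-\cos2\pi x)^2$ |
| interior, with jumps | $L^{-1}$ | $L^{-1/2}$ | $1-(\theta^2-1)^2+\theta\cos2\pi x$ |
| reaches $\partial\Theta$, continuous | $L^{-3/2}$ | $L^{-1/2}$ | $1-(\theta-3\cos2\pi x)^2$ |
| reaches $\partial\Theta$, with jumps | $L^{-6/5}$ | $L^{-2/5}$ | $1+\theta^2+\theta\cos2\pi x$ |

At the optimum, the ratio of the mutation load to the lag load tends to $\tau/\sigma$, whatever the other details of the landscape.

For motilities as in [4, Theorem 2.8], this list is generically complete.

**Proposition 2.5.** *Let $a$ be independent of $\theta$ and let $r$ be $C^\infty$. For almost every polynomial $\pi(\theta)$ of degree at most $5$ such that $\max(r+\pi)>0$, the landscape $r+\pi$ either has a phenotype which is the fittest everywhere, or satisfies the assumptions of Theorem 2.4.*

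In the first alternative, no mutation coefficient does better than that phenotype alone, because $k^\lambda$ is monotone in $r$.

This changes when the motility is heritable. Take $a=1+\theta$ and $r=r_1(x)-\theta^2$ on $\Theta=(-1/2,R)$, with $R$ large and $r_1$ positive and nonconstant. The phenotype $0$ is the fittest everywhere. Yet $\bar\theta=\sqrt{1+\bar k-r_1}-1$ is not constant, so mutations help and the law $L^{-4/3}$ holds.

### 2.4 Uniqueness of the optimum, and its failure

By Theorem 2.4, all optimal coefficients are asymptotically equal. For Equation (1.1) with a smooth single peak, there is exactly one.

**Theorem 2.6.** *Let $a=\mu=1$ and let $r$ be $C^\infty$. Assume (Int) and (Con), and assume that every $x$ is regular. Then the optimal mutation coefficient is unique for all large $L$.*

We do not prove exact uniqueness in the other three cases. It can fail if the landscape is only Hölder continuous in $x$, even for quadratic selection.

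**Theorem 2.7.** *Let $a=\mu=1$ and $r=1-|\theta-O(x)|^2$, where $O:\mathbb T\to\Theta$ is Hölder continuous, with Fourier coefficients $\widehat O_n$.*

*(i) As $m\to0$ and $mL^2\to+\infty$,*
$$
2-c_{m,L}\sim P\sqrt m+\sum_{n\in\mathbb Z}|\widehat O_n|^2\,\frac{4\pi^2n^2}{4\pi^2n^2+mL^2}.
$$

*(ii) Let $P=1$ and $O(x)=\sum_{i\ge0}b^{-i\alpha}\cos(2\pi b^ix)$, with $0<\alpha<1$ and an integer $b\ge2$. Then optimal coefficients exist for large $L$, and $m^*(L)\asymp L^{-4\alpha/(1+2\alpha)}$. Thus every exponent in $(0,4/3)$ occurs.*

*(iii) In (ii), if $b$ is large enough in terms of $\alpha$, there are arbitrarily large periods with at least two optimal coefficients.*

Formula (i) is a spatial counterpart of the loads computed in [13].

## 3 Two bounds on the principal eigenvalue

From now on,

$$
h:=\sqrt m,\qquad \delta:=\frac1{Lh},\qquad\text{so that}\quad \frac1L=h\delta .
$$

We rescale $x$ by $L$. The eigenfunction becomes $\Phi=e^{-\lambda Lx}\varphi>0$, with $\varphi$ $1$-periodic, and it solves

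$$
L^{-2}\partial_x(a\partial_x\Phi)+m\nabla\cdot(\mu\nabla\Phi)+r\Phi=k^\lambda\Phi . \tag{3.1}
$$

We write $|df|^2:=L^{-2}a(\partial_xf)^2+h^2\mu|\nabla f|^2$. Constants $C$ are independent of $h$ and $\delta$, but may depend on auxiliary choices fixed beforehand.

### 3.1 An upper bound

A *phase of slope $\lambda$* is a Lipschitz function $S$ on $\mathbb R\times\overline\Theta$ such that $S(x+1,\theta)=S(x,\theta)+\lambda$. We set

$$
\mathcal H[S]:=r+a(\partial_xS)^2+\delta^{-2}\mu|\nabla S|^2,\qquad
E_h(x;V):=\inf_{\|\psi\|_{L^2(\Theta)}=1}\int_\Theta\big(h^2\mu|\nabla\psi|^2+V\psi^2\big),
$$

where $\mu$ and $V$ are evaluated at $(x,\cdot)$.

**Lemma 3.1.** *For every phase $S$ of slope $\lambda$, we have $k^\lambda\le-\operatorname{ess\,inf}_xE_h(x;-\mathcal H[S])$.*

*Proof.* The function $\psi=e^{LS}\Phi$ is periodic. Multiplying (3.1) by $e^{2LS}\Phi$ and integrating over a period gives

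$$
k^\lambda\int\psi^2=\int\mathcal H[S]\psi^2-\int|d\psi|^2 .
$$

We drop the term containing $\partial_x\psi$, and use the definition of $E_h$ for each $x$. ∎

Let $\widehat c(h,\delta)$ be the infimum of this bound divided by $\lambda$, over all phases of positive slope. Then

$$
c_{m,L}\le\widehat c(h,\delta),\qquad\text{and $\widehat c$ is nonincreasing in $h$ and in $\delta$.} \tag{3.2}
$$

The phase $S_0(x):=\int_0^xp$ has slope $\bar\lambda$, and $\mathcal H[S_0]=\bar k-W$. Hence $c_{m,L}\le\bar c$.

### 3.2 A lower bound

Let $(X,\vartheta)$ be a random Lipschitz loop on $[0,T]$ with winding $N$, and let $\omega(t)>0$ be a random weight. Assume that there is $n\in C^1(\mathbb T\times\overline\Theta)$ such that, for all continuous $F$,

$$
\int Fn=\frac1N\,\mathbb E\int_0^TF(X,\vartheta)\,\omega\,dt .
$$

We define $\mathcal I(n):=\int_{\{n>0\}}|dn|^2/(4n)$ and

$$
\mathcal N:=\int n,\qquad \mathcal P:=\int(\bar k-r)n+\mathcal I(n),\qquad
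\mathcal K:=\frac1N\,\mathbb E\int_0^T\Big(\frac{\dot X^2}{4a(X,\vartheta)}+\frac{\delta^2|\dot\vartheta|^2}{4\mu(X,\vartheta)}\Big)\frac{dt}\omega .
$$

**Lemma 3.2.** *For all $\lambda\ge0$,*

$$
\lambda^2\le4\mathcal K\big(\mathcal P+(k^\lambda-\bar k)\mathcal N\big). \tag{3.3}
$$

*In particular, suppose that $\mathcal N=1/\bar c+O(\varepsilon)$, $\mathcal P\le\bar\lambda/2+\varepsilon_1$ and $\mathcal K\le\bar\lambda/2+\varepsilon_2$, where $\varepsilon_1,\varepsilon_2=O(\varepsilon)$ and $\varepsilon\to0$. Then eventually $k^0>0$, and*

$$
c_{m,L}\ge\bar c-\kappa(\varepsilon_1+\varepsilon_2)-O(\varepsilon^2). \tag{3.4}
$$

*Proof.* For $\eta>0$, put $n_\eta=n+\eta$ and $U=-\log\Phi+\frac12\log n_\eta$. Multiplying (3.1) by $n_\eta/\Phi$ and integrating gives

$$
\int n_\eta|dU|^2=\int(k^\lambda-r)n_\eta+\mathcal I(n_\eta).
$$

The function $U$ increases by $\lambda LN$ along every loop. The Cauchy–Schwarz inequality therefore gives $\lambda^2\le4\mathcal K\int n|dU|^2$. Letting $\eta\to0$ proves (3.3).

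It follows that $k^\lambda\ge\bar k-\mathcal P/\mathcal N+\lambda^2/(4\mathcal K\mathcal N)$. If $\bar k\mathcal N>\mathcal P$, then $k^0>0$ and

$$
c_{m,L}\ge\frac1{\mathcal N}\sqrt{\frac{\bar k\mathcal N-\mathcal P}{\mathcal K}} .
$$

The right-hand side is decreasing in $\mathcal P$ and $\mathcal K$. At $(\mathcal N,\mathcal P,\mathcal K)=(1/\bar c,\bar\lambda/2,\bar\lambda/2)$, it equals $\bar c$ and its gradient is $(0,-\kappa,-\kappa)$. This proves (3.4). ∎

## 4 The lag load (Proposition 2.2)

### 4.1 Loops with small excess

Since $\bar k-r=W+v^2/(4a)$ and $\int_0^Tp\dot x\,dt=N\bar\lambda$, the inequality of arithmetic and geometric means gives

$$
g(\Gamma)\le\frac1N\int_0^T\Big(W+\frac{(\dot x-v)^2}{4a}+\frac{\delta^2|\dot\theta|^2}{4\mu}\Big)dt . \tag{4.1}
$$

Every loop can be reparametrised so that

$$
\frac{\dot x^2}{4a}+\frac{\delta^2|\dot\theta|^2}{4\mu}=\bar k-r\quad\text{a.e.} \tag{4.2}
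$$

We call this parametrisation *natural*. It makes (4.1) an equality.

For the graph of a periodic $H^1$ function $\gamma$ with values in $\overline\Theta$, the choice $\dot x=v$ in (4.1) gives

$$
g\le\int_0^1\Big(\frac Wv+\frac{\delta^2v|\gamma'|^2}{4\mu}\Big)(x,\gamma(x))\,dx . \tag{4.3}
$$

As $\Theta$ is connected, $\int W(x,\gamma)$ can be made arbitrarily small with $\gamma$ Lipschitz. Hence $\mathcal G(\delta)\to0$.

**Lemma 4.1.** *Let $\Gamma$ be a naturally parametrised loop with excess $g$, and put $\widetilde g:=\frac1N\int_0^T|v(x,\theta)-\bar v(x)|\,dt$. Then*

$$
|\dot x|\le C,\qquad\frac1N\int_0^T|\dot x-v|\,dt\le Cg,\qquad\frac TN=\frac1{\bar c}+O(g+\widetilde g).
$$

*Moreover, as $g\to0$, for every continuous $F$ on $\mathbb T\times\overline\Theta$,*

$$
\frac1N\int_0^TF(x,\theta)\,dt\longrightarrow\int_0^1\frac{F(x,\bar\theta(x))}{\bar v(x)}\,dx . \tag{4.4}
$$

*Proof.* By (4.2), $|\dot x|\le C$ and $|\dot x^2-v^2|\le C(W+\delta^2|\dot\theta|^2)$. We also have
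$$2v(\dot x-v)=\dot x^2-v^2-(\dot x-v)^2 .$$
As $v$ is bounded below, the equality in (4.1) gives the second estimate. The third follows because, by (2.2),
$$\frac TN-\frac1{\bar c}=\frac1N\int_0^T\Big(1-\frac{\dot x}{\bar v}\Big)dt.$$

Consider finally the image of $v\,dt/N$ on $\mathbb T\times\overline\Theta$. Any limit of these measures is carried by $\{W=0\}$, by (4.1). Its first marginal is Lebesgue measure, by the second estimate. Under (Reg), this determines the limit and proves (4.4). ∎

### 4.2 Two families of phases

For smooth $\xi:\mathbb T\to\mathbb R^P$, put

$$
B(\xi):=-\int_0^1\Big(\xi'\cdot\bar\theta+\frac{\bar\mu|\xi|^2}{\bar v}\Big),\qquad B_1:=\sup_\xi B(\xi).
$$

By duality, $B_1=\int_0^1\bar v|\bar\theta'|^2/(4\bar\mu)$ if $\bar\theta\in H^1(\mathbb T)$, and $B_1=+\infty$ otherwise.

The next lemma is the reason why the two loads add up. It recovers the lag load while leaving almost all of the potential $W$ available for the mutation load.

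**Lemma 4.2.** *Fix $\eta\in(0,1/2)$ and a compact set $K$ of regular positions. As $\delta\to0$, there are phases $S$ of slope $\bar\lambda+g$ such that*

$$
\mathcal H[S]\le\bar k+\varepsilon-(1-\eta)\mathbf 1_KW\quad\text{a.e.},\qquad \partial_xS\le p+C\delta^2\quad\text{a.e. on }K\times\Theta, \tag{4.5}
$$

*with either of the following choices:*

*(i) $g=(1-\eta)\mathcal G(\delta)$ and $\varepsilon=O(\delta^2)$;*

*(ii) $g=(B(\xi)+o(1))\delta^2$ and $\varepsilon=O(\delta^4)$, for any fixed $\xi$. In this case $S$ is $C^1$.*

*Proof.* (i) Let $\operatorname{dist}_\delta$ be the distance on $\mathbb R\times\overline\Theta$ induced by $|\cdot|_\delta$. Fix $\theta_0$, and put $z_N=(N,\theta_0)$ and $\ell=\bar\lambda+\mathcal G(\delta)$. Since $\operatorname{dist}_\delta(z_N,z_0)\ge|N|\ell$, the function

$$
S_1(z):=\inf_{N\in\mathbb Z}\big(\operatorname{dist}_\delta(z_N,z)+N\ell\big)
$$

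is finite. It has slope $\ell$ and is $1$-Lipschitz for $\operatorname{dist}_\delta$. Thus $\mathcal H[S_1]\le\bar k$, and in particular $|\partial_xS_1|\le C$ and $|\nabla S_1|\le C\delta$.

Let $\chi:\mathbb T\to[0,1]$ be smooth, equal to $1$ near $K$, and supported in the regular set. On its support, put $S_2(x)=S_1(x,\bar\theta(x))$. As $\bar\theta$ is $C^1$ there, the Lipschitz property and (2.1) give

$$
|S_2'|\le p+C\delta^2,\qquad |S_2-S_1|\le C\delta\sqrt W .
$$

The function $S_3=(1-\chi)S_1+\chi S_2$ is a phase of slope $\ell$. By convexity of $\mathcal H$ in the gradient,

$$
\mathcal H[S_3]\le\bar k-\chi W+C\delta^2+C\delta\sqrt W .
$$

We take $S=(1-\eta)S_3+\eta S_0$. Convexity and the inequality $C\delta\sqrt W\le\eta W+C'\delta^2$ give (4.5).

(ii) Define

$$
b_\delta(x):=\min_{\theta\in\overline\Theta}\Big(\frac{\eta W}{\delta^2v}-\xi'\cdot\theta-\frac{\mu|\xi|^2}v\Big),\qquad S:=S_0+\delta^2\int_0^xb_\delta+\delta^2\xi(x)\cdot\theta .
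$$

The functions $b_\delta$ are continuous and uniformly bounded. At every regular $x$ they converge to $-\xi'\cdot\bar\theta-\bar\mu|\xi|^2/\bar v$, which gives the slope. Finally,

$$
\mathcal H[S]=\bar k-W+\delta^2\big(v(b_\delta+\xi'\cdot\theta)+\mu|\xi|^2\big)+O(\delta^4)\le\bar k-(1-\eta)W+O(\delta^4).\qquad∎
$$

### 4.3 Proof of Proposition 2.2

**Step 1. The order $\delta^2$.** Integrating the differential of the phase (ii) along any loop gives
$$N\big(\bar\lambda+(B(\xi)+o(1))\delta^2\big)\le(1+C\delta^4)|\Gamma|_\delta .$$
If $B_1<+\infty$, then (4.3) with $\gamma=\bar\theta$ gives a loop with $g\le B_1\delta^2$ and $\widetilde g=0$. Therefore, under (Reg) alone,

$$
\mathcal G(\delta)/\delta^2\longrightarrow B_1\in[0,+\infty]. \tag{4.6}
$$

This settles the case (Con). We now assume (Jmp).

**Step 2. Upper bound for jumps.** Choose a Lipschitz path $\gamma_i$ which almost realises $d_i$, and then a small $\eta>0$. With coefficients frozen at $x_i$, parametrise it on an interval $[0,T_i]$ so that $v|\gamma_i'|=2\sqrt{\mu(W+\eta)}$.

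Define $\gamma(x)=\gamma_i((x-x_i)/\delta)$ on $[x_i,x_i+\delta T_i]$. On the next interval of length $\delta T_i$, let $\gamma$ run through $\bar\theta|_{(x_i,x_i+2\delta T_i]}$ at double speed. Elsewhere, take $\gamma=\bar\theta$.

In (4.3), the first interval contributes at most
$$\delta\int\sqrt{(W+\eta)/\mu}\,|\gamma_i'|+o(\delta).$$
The second contributes $o(\delta)$, and the rest contributes $O(\delta^2)$. The modified parts have length $O(\delta)$ for $|\cdot|_\delta$. Hence, for each $B'>B$ and small $\delta$, there is a loop with

$$
g\le B'\delta,\qquad\widetilde g=O(\delta). \tag{4.7}
$$

**Step 3. Lower bound for jumps.** Write $w=\sqrt{W/\mu}$. Let $\phi_i(\theta)$ be the distance from $\theta_i^-$ to $\theta$ in $\overline\Theta$ for the weight $(w(x_i,\cdot)-\eta)_+$. Outside any two small balls centred at $\theta_i^\pm$, the ratio of this weight to $w(x_i,\cdot)$ tends uniformly to $1$ as $\eta\to0$. Hence $\phi_i(\theta_i^+)\to d_i$.

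Take smooth cut-offs $\chi_i:\mathbb T\to[0,1]$ with $\chi_i(x_i)=1$, supported in disjoint intervals on which $|w(x,\cdot)-w(x_i,\cdot)|<\eta$. On each side of $x_i$ in such an interval, $\phi_i(\bar\theta(x))$ is constant, because the weight vanishes along $\bar\theta$.

Integrate the derivative of $\sum_i\chi_i(x)\phi_i(\theta)$ along a naturally parametrised loop. By the equality in (4.1),

$$
\Big|\frac1N\int_0^T\sum_i\chi_i'(x)\phi_i(\theta)\,\dot x\,dt\Big|\le\frac1N\int_0^Tw|\dot\theta|\,dt\le\frac g\delta .
$$

By Lemma 4.1, as $g\to0$ the left-hand side tends to
$$\Big|\sum_i\int_0^1\chi_i'\,\phi_i(\bar\theta)\Big|=\sum_i\phi_i(\theta_i^+).$$
Letting $\delta\to0$ and then $\eta\to0$ gives $\liminf\mathcal G(\delta)/\delta\ge B$. ∎

## 5 The expansion of the speed (Theorem 2.3)

### 5.1 Upper bound for the speed

**Lemma 5.1.** *At every regular $x$, we have $\liminf_{h\to0}m^{-\sigma}E_h(x;W)\ge e(x)$.*

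*Proof.* Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ equals $1$ near $\bar\theta(x)$ and has small fixed support. The energy of a normalised $\psi$ is the sum of the energies of $\chi_1\psi$ and $\chi_2\psi$, up to $O(h^2)$. On the support of $\chi_2$, $W$ is bounded below by a positive constant.

Under (Int), on the support of $\chi_1$ we replace $W$ by its quadratic part and $\mu$ by $\bar\mu$. This costs a factor arbitrarily close to $1$. The resulting harmonic oscillator has lowest eigenvalue $he(x)$.

Under (Bdy), we may assume $\bar\theta(x)\in\partial\Theta$, since otherwise $e(x)=0$. On the support of $\chi_1$,
$$W\ge(1-\eta)\,|\nabla W(x,\bar\theta)|\operatorname{dist}(\theta,\partial\Theta),$$
and the Jacobian of normal coordinates is close to $1$. We keep only the normal derivative. The operator $-h^2\bar\mu\,d^2/dz^2+|\nabla W|z$ on $\mathbb R_+$, with the Neumann condition, has lowest eigenvalue $h^{2/3}e(x)$. ∎

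Let $S$ satisfy (4.5). We add to it $\int_0^xw$, where

$$
w(x):=(1-2\eta)\,\mathbf 1_K(x)\,\frac{\min\{E_h(x;W),\,m^\sigma e(x)\}}{\bar v(x)} .
$$

We have $0\le w\le Cm^\sigma$. By (4.5) and (2.1), on $K$ this increases $\mathcal H$ by at most

$$
vw+o(m^\sigma)\le\bar vw+\eta W+o(m^\sigma).
$$

Moreover, $E_h(x;(1-2\eta)W)\ge(1-2\eta)E_h(x;W)\ge\bar vw$. Lemmas 3.1 and 5.1 and dominated convergence now give

$$
k^{\lambda_1}\le\bar k+\varepsilon+o(m^\sigma),\qquad \lambda_1=\bar\lambda+g+(1-2\eta)\,m^\sigma\Big(\int_K\frac e{\bar v}+o(1)\Big). \tag{5.1}
$$

We choose $S$ according to (4.6):

- If $B_1=+\infty$, we use the phase (i), whose error $O(\delta^2)$ is $o(\mathcal G(\delta))$.
- If $0<B_1<+\infty$, we use the phase (ii), with $B(\xi)$ close to $B_1$.
- If $B_1=0$, then $\mathcal G=0$ and we use $S_0$, for which $g=\varepsilon=0$.

Since $\eta$ and the measure of $\mathbb T\setminus K$ can be taken arbitrarily small, we obtain

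$$
\widehat c(h,\delta)\le\bar c-(\kappa+o(1))\big(Am^\sigma+\mathcal G(\delta)\big). \tag{5.2}
$$

### 5.2 Lower bound for the speed

**Proposition 5.2.** *Consider loops as in Lemma 4.1, and let $h,\delta,g,\widetilde g\to0$. Then eventually $k^0>0$, and*

$$
c_{m,L}\ge\bar c-(\kappa+o(1))(Am^\sigma+g)-O(\widetilde g^{\,2}).
$$

*Proof.* We perturb the loop $(x(t),\theta(t))$ at random and apply Lemma 3.2.

**Step 1. The random loop.** Let $Y\in\mathbb R$, $Z\in\mathbb R^P$ and $Z_0\in\mathbb R$ be independent. Their densities are squares of smooth, radial, compactly supported functions. Write $J(f)=\int|\nabla f|^2/(4f)$.

We take $Z$ with identity covariance, and we let $P\iota$ and $\iota_0$ be the values of $J$ for $Z$ and $Z_0$. By approximating the Gaussian and the Airy ground state, we can make $\iota$ arbitrarily close to $1/4$, and $\iota_0+\mathbb E|Z_0|$ arbitrarily close to $\mathfrak a$.

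Let $\mathsf d$ be the signed distance to $\partial\Theta$, positive outside. Near $\partial\Theta$, let $R(y)=y-2\mathsf d(y)\nabla\mathsf d(y)$ be the reflection. Let $\Pi$ be the identity on $\overline\Theta$ and $R$ outside. Put $\mathbf n=\chi\nabla\mathsf d$, where $0\le\chi\le1$ is smooth, equals $1$ near $\partial\Theta$, and is supported where $\mathsf d$ is smooth. We define

$$
\Xi(x,\theta):=\begin{cases}\sqrt h\,\beta(x)Z&\text{under (Int)},\\[2pt] h^{2/3}\beta(x)Z_0\,\mathbf n(\theta)+\sqrt h\,\big(I-\mathbf n(\theta)\otimes\mathbf n(\theta)\big)Z&\text{under (Bdy)}.\end{cases}
$$

Here $\beta$ is smooth and periodic. It is a positive definite symmetric matrix in the first case and a positive number in the second. Finally,

$$
X=x(t)+L^{-1/2}Y,\qquad\vartheta=\Pi\big(\theta(t)+\Xi(x(t),\theta(t))\big),\qquad\omega=\frac{a(x(t),\theta(t))}{a(X,\vartheta)} .
$$

**Step 2. The term $\mathcal K$.** By the choice of $\omega$, the horizontal part of the integrand is $\dot x^2/(4a(x,\theta))$. We also have $|\dot\vartheta|\le(1+C\sqrt h)|\dot\theta|+C\sqrt h$. So the vertical part is at most $(1+o(1))\delta^2|\dot\theta|^2/(4\mu)+o(h)$. By (4.2) and the equality in (4.1),

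$$
\mathcal K\le\tfrac12(\bar\lambda+g)+o(g+h). \tag{5.3}
$$

**Step 3. Averages of smooth functions.** Let $F\in C^2(\mathbb T\times\overline\Theta)$, and recall that $1/L=o(h)$. Under (Int), Taylor's formula gives

$$
\mathbb EF(X,\vartheta)=F+\tfrac h2\operatorname{tr}(\beta^2D^2F)+o(h)+O(\sqrt h\,W), \tag{5.4}
$$

where the right-hand side is evaluated at $(x(t),\theta(t))$. The last term covers the times when $\theta(t)$ is within $C\sqrt h$ of $\partial\Theta$, where $W$ is bounded below.

Under (Bdy), extend $F$ in a $C^2$ way. Without $\Pi$, the expectation would be $F+O(h)$. Near the boundary we have $\mathsf d(\theta+\Xi)\le h^{2/3}\beta Z_0+Ch$, so $\Pi$ moves the point by at most $2h^{2/3}\beta(Z_0)_++Ch$. Hence

$$
|\mathbb EF(X,\vartheta)-F|\le h^{2/3}\beta\,|\nabla F|\,\mathbb E|Z_0|+Ch . \tag{5.5}
$$

Taking $F=1/a$ and using Lemma 4.1, we get $\mathcal N=1/\bar c+O(m^\sigma+g+\widetilde g)$.

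**Step 4. The term $\mathcal I(n)$.** By the Cauchy–Schwarz inequality, $J$ and each of its directional parts are subadditive. In particular, convolution does not increase them.

Let $f_t$ be the density of $\theta(t)+\Xi$. Under (Int), $h^2J(f_t)=h\,\iota\operatorname{tr}\beta^{-2}$.

Under (Bdy), each direction orthogonal to $\mathbf n$ contributes at most $\iota/h$ to $J(f_t)$. The direction of $\mathbf n$ contributes at most

$$
\min\Big\{\frac{\iota_0}{h^{4/3}\beta^2\chi^2},\ \frac{\iota}{h(1-\chi^2)^2}\Big\}.
$$

We use the first bound if $1-\chi^2\le h^{1/12}$, and the second otherwise. This gives $h^2J(f_t)\le h^{2/3}(\iota_0\beta^{-2}+o(1))$. In both cases, for fixed $h$, the densities $f_t$ are smooth uniformly in $t$.

The density of $\vartheta$ on $\overline\Theta$ is $f_t+(f_t\circ R)|\det DR|$. On the relevant set, $DR$ is orthogonal up to $O(\sqrt h)$. Thus folding, and multiplying by the weight $\omega$, increase $\sqrt J$ by at most a factor $1+O(\sqrt h)$ and an additive constant. The derivative in $x$ contributes $O(1/L)$ to $\mathcal I$. Subadditivity then shows that $n$, which is $C^1$, satisfies

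$$
\mathcal I(n)\le\frac1N\int_0^T\mu(x,\theta)\,h^2J(f_t)\,dt+o(m^\sigma).
$$

**Step 5. Conclusion.** Apply Step 3 to $q=(\bar k-r)/a$. With Step 4 and (4.4), we obtain

$$
\mathcal P\le\tfrac12(\bar\lambda+g)+m^\sigma\int_0^1\frac{F_\beta(x,\bar\theta(x))}{\bar v(x)}\,dx+o(m^\sigma+g), \tag{5.6}
$$

where

$$
F_\beta=\begin{cases}\frac a2\operatorname{tr}(\beta^2D^2q)+\iota\mu\operatorname{tr}\beta^{-2}&\text{under (Int)},\\[2pt] \beta a|\nabla q|\,\mathbb E|Z_0|+\iota_0\mu\beta^{-2}&\text{under (Bdy)}.\end{cases}
$$

Since $W=a(q-p^2)$, at $\bar\theta(x)$ we have $a\nabla q=\nabla W$, and under (Int) also $aD^2q=D^2W$. For small $\eta>0$, consider respectively

$$
\beta^2=\sqrt{\iota\bar\mu}\,\big(\tfrac12D^2W+\eta I\big)^{-1/2},\qquad\beta=\Big(\frac{\bar\mu}{|\nabla W|+\eta}\Big)^{1/3},
$$

evaluated at $\bar\theta(x)$ and then mollified in $x$. With the choices allowed in Step 1, the integral in (5.6) is at most $A$ plus an arbitrarily small number. We conclude by (3.4), (5.3) and (5.6). ∎

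*Proof of Theorem 2.3.* The upper bound is (3.2) with (5.2). For the lower bound, we apply Proposition 5.2 to the following loops.

- If $a$ is independent of $\theta$, then $\widetilde g=0$ for all loops, and we take any loop with $g\le\mathcal G(\delta)+m$.
- Under (Con), we take the graph of $\bar\theta$.
- Under (Jmp), we take the loops (4.7), for which $\widetilde g^{\,2}=o(\delta)$, and we let $B'\downarrow B$. ∎

## 6 The four laws (Theorem 2.4 and Proposition 2.5)

*Proof of Theorem 2.4.* Put $D_L(m)=Am^\sigma+B(mL^2)^{-\tau}$. Its minimiser is $m_L$, and

$$
D_L(ym_L)=Am_L^\sigma\Big(y^\sigma+\frac\sigma\tau\,y^{-\tau}\Big). \tag{6.1}
$$

Since $m_L\to0$ and $m_LL^2\to+\infty$, Theorem 2.3 gives $c_{m_L,L}\to\bar c$.

By (5.2), Proposition 2.2 and the monotonicity in (3.2), there is $\eta>0$ such that, for all $m$ and $L$,

$$
\bar c-c_{m,L}\ge\frac\kappa2\big(A\min(h,\eta)^{2\sigma}+B\min(\delta,\eta)^{2\tau}\big).
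$$

So $h$ and $\delta$ tend to $0$ uniformly on the set $\{m: c_{m,L}\ge c_{m_L,L}\}$. The function $m\mapsto c_{m,L}$ is upper semicontinuous, being an infimum of continuous functions. For large $L$, this set is therefore compact and contains a maximiser.

Theorem 2.3 applies to every maximiser and gives $D_L(m^*)\le(1+o(1))D_L(m_L)$. By (6.1), $m^*/m_L\to1$, and both equivalents follow. ∎

*Proof of Proposition 2.5.* We write $r$ for $r+\pi$, and extend it smoothly across $\partial\Theta$. A *critical point* will mean a critical point of $r(x,\cdot)$ in $\Theta$, or of its restriction to $\partial\Theta$.

Polynomials of degree at most $5$ realise any $3$-jet at one point, and any $1$-jets at three distinct points. Each system below is therefore a submersion with respect to $\pi$. By the parametric form of Sard's theorem, $0$ is a regular value of each of them for almost every $\pi$. The unknowns are $x$, the points involved, and where relevant a unit vector $\zeta$.

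The following systems have more equations than unknowns, so they have no solution:

- a critical point whose Hessian kills $\zeta$ and whose third derivative along $\zeta$ vanishes (in a chart, for boundary points);
- a point of $\partial\Theta$ with $\nabla r=0$ and $D^2r\,\zeta=0$;
- three distinct critical points with equal values;
- two distinct critical points with equal values, one of which lies on $\partial\Theta$ and has $\nabla r=0$.

A degenerate local maximum solves the first system. Hence, for every $x_0$, the function $r(x_0,\cdot)$ has at most two maximisers, and they are nondegenerate. If $x_0$ is not regular, one of two situations occurs.

*There are two maximisers.* Each continues as a smooth branch of local maximisers. Regularity of the system "two distinct critical points with equal values" shows that their values of $\partial_xr$ differ. So the global maximiser switches from one branch to the other at $x_0$.

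*There is one maximiser, on $\partial\Theta$, with $\nabla r=0$.* Then $D^2r$ is negative definite there. Regularity of the system "$\theta\in\partial\Theta$ and $\nabla r=0$" shows that the unconstrained local maximiser crosses $\partial\Theta$ transversally. On one side of $x_0$, $\bar\theta$ is this point. On the other side, it is the smooth branch of boundary maximisers, on which $\nabla r\ne0$.

By compactness, only finitely many positions are not regular, and $\bar\theta$ is piecewise Lipschitz. It is constant, or it satisfies (Con) or (Jmp). The same local description shows that (Bdy) holds whenever (Int) fails. ∎

## 7 Uniqueness and its failure (Theorems 2.6 and 2.7)

### 7.1 A smooth single peak (Theorem 2.6)

We extend the problem holomorphically in $m$, which will allow us to differentiate the expansion twice.

In this subsection, $h=\sqrt{m_L}$, $\epsilon=1/L$ and $\delta=\epsilon/h$, so that $B\delta^2=Ah/2$. The functions $\bar\theta$, $H=\max_\theta r$ and $p$ are smooth. We write

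$$
m=(1+s)h^2,\qquad k=\bar k+y\sqrt h,\qquad D(s):=A\Big(\sqrt{1+s}+\frac1{2(1+s)}\Big).
$$

**Step 1. Real parameters.** Let $\lambda(m,k)>0$ be the solution of $k^\lambda=k$. It is defined and concave for $k>k^0$, and $k^0\le M$. For small real $s$ and $y$,

$$
\lambda(m,k)\le\bar\lambda\sqrt{1+2(k-\bar k)/\bar k}+hD(s)+o(h),\qquad\lambda(m,\bar k)=\bar\lambda+hD(s)+o(h). \tag{7.1}
$$

Indeed, the upper bounds follow from (3.3), (5.3) and (5.6). The lower bound at $\bar k$ follows from (5.1) and concavity.

**Step 2. A family of forms.** Now let $s,y,z$ be complex. We extend $p_k=\sqrt{k-H}$ and $j(k)$ holomorphically, and define

$$
S=\int_0^x\Big(p_k+\frac{he}{2p}+\frac{\delta^2p|\bar\theta'|^2}2+hz\Big)+\delta^2p\,\bar\theta'\cdot(\theta-\bar\theta).
$$

Its slope is $j(k)+hD(0)+hz$. A periodic $\psi$ gives a Neumann solution $e^{-LS}\psi$ of (3.1), with eigenvalue $k$, exactly when it lies in the kernel of the following form on $H^1(\mathbb T\times\Theta)$. The star denotes complex conjugation.

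$$
\mathfrak b_z(\psi,\phi)=\int(\epsilon\psi_x-S_x\psi)(\epsilon\phi^*_x+S_x\phi^*)+m(\nabla\psi-L\psi\nabla S)\cdot(\nabla\phi^*+L\phi^*\nabla S)+(k-r)\psi\phi^* .
$$

We measure forms using the norm
$$\|\psi\|_h^2=\int\epsilon^2|\psi_x|^2+h^2|\nabla\psi|^2+(W+h)|\psi|^2 .$$
Let $\mathcal D=\partial_x+\bar\theta'\cdot\nabla$. For $|z|\le1$, we have $|S_x-p|\le C(|y|\sqrt h+h)$, and by (2.1),
$$k-r-S_x^2-\delta^2p^2|\bar\theta'|^2=W-he-2hpz+o(W+h).$$
Hence, up to a form of norm $O(|s|+|y|)+o(1)$, the form $\mathfrak b_z$ equals

$$
\int\epsilon^2\psi_x\phi_x^*+\epsilon p\,(\phi^*\mathcal D\psi-\psi\mathcal D\phi^*)+h^2\nabla\psi\cdot\nabla\phi^*+(W-he-2hpz)\psi\phi^* . \tag{7.2}
$$

Let $\psi_0(x,\cdot)$ be the Gaussian ground state of $-h^2\Delta$ plus the quadratic part of $W$ at $\bar\theta(x)$. We cut it off at a fixed small radius and normalise it in $L^2(\Theta)$. In that norm, uniformly in $x$,

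$$
(-h^2\Delta+W-he)\psi_0=O(h^{3/2}),\qquad\mathcal D\psi_0=O(1),\qquad\epsilon\,\partial_x\psi_0=O(h). \tag{7.3}
$$

Decompose $\psi=\alpha(x)\psi_0+\psi^\perp$, with $\psi^\perp(x,\cdot)\perp\psi_0(x,\cdot)$ for each $x$. By (7.3),
$$\|\psi\|_h^2\asymp\|\epsilon\alpha'\|^2+h\|\alpha\|^2+\|\psi^\perp\|_h^2 .$$
The off-diagonal blocks of (7.2) have norm $o(1)$. To see this, integrate by parts in the term containing $\mathcal D$, and use (7.3) and $\int_\Theta\psi_0\psi^\perp_x=-\int_\Theta\psi^\perp\partial_x\psi_0$.

**Step 3. Invertibility on two lines.** The localisation in Lemma 5.1 and the spectral gap of the harmonic oscillator give
$$\int h^2|\nabla\psi^\perp|^2+W|\psi^\perp|^2\ge\int h(e+c_0)|\psi^\perp|^2$$
for some $c_0>0$. The term containing $\mathcal D$ is skew-Hermitian. So there is $z_0\in(0,1/2)$ such that the orthogonal block of (7.2) is uniformly coercive for $\operatorname{Re}z\le z_0$.

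After division by $p$, and up to a form of norm $o(1)$, the scalar block is

$$
\mathcal A_z\alpha=-\epsilon^2(\alpha'/p)'+2\epsilon\alpha'-2hz\alpha .
$$

It is uniformly coercive for $z=-z_0$. For $z=z_0$, let $\widetilde\alpha$ be the periodic solution of $-\epsilon\widetilde\alpha'-hz_0\widetilde\alpha=2hz_0\alpha$. Fourier series give $\|\widetilde\alpha\|\le2\|\alpha\|$ and $\|\epsilon\widetilde\alpha'\|\le2hz_0\|\alpha\|$. Therefore

$$
\operatorname{Re}\langle\mathcal A_{z_0}\alpha,\alpha+\widetilde\alpha\rangle\ge\frac{\|\epsilon\alpha'\|^2}{\max p}+2hz_0\|\alpha\|^2-Ch\|\epsilon\alpha'\|\,\|\alpha\| .
$$

So $\mathcal A_{z_0}$, which has index zero, also has a uniformly bounded inverse.

Let $\mathfrak b_{z,t}$ be obtained from $\mathfrak b_z$ by multiplying its off-diagonal blocks by $t\in[0,1]$. Multiplication by $e^{2i\pi x}$ conjugates $\mathfrak b_{z,t}$ to $\mathfrak b_{z+2i\pi\delta,t}$, so we may assume $|\operatorname{Im}z|\le\pi\delta=o(1)$. Thus there is $\eta>0$ such that, for large $L$, all $|s|,|y|<\eta$ and all $t$, the form $\mathfrak b_{z,t}$ is invertible on the lines $\operatorname{Re}z=\pm z_0$. Between these lines it is coercive up to a compact perturbation, hence Fredholm of index zero.

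**Step 4. A single characteristic value.** We use the operator form of Rouché's theorem [9]. For a holomorphic Fredholm family which is invertible somewhere, the points of non-invertibility are isolated. Their total multiplicity is locally stable under perturbation, and a simple one depends holomorphically on holomorphic parameters.

By Step 3, the number of such points in $|\operatorname{Re}z|<z_0$, counted with multiplicity and modulo $2i\pi\delta$, is independent of $(s,y,t)$.

For $s=y=t=0$, they come from the scalar block. They correspond to the Floquet multipliers $e^{-z/\delta}$ of a periodic equation
$$-\epsilon^2\alpha''+2\epsilon(p+O(h))\alpha'+V(x)\alpha=0.$$
By Liouville's formula, the product of its two multipliers is $e^{2L(\bar\lambda+O(h))}$. A multiplier from our strip has modulus at most $e^{z_0hL}$. So the number is at most one.

For $s=y=0$ and $t=1$, (7.1) provides such a point, with $z=o(1)$. The number is therefore exactly one.

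We obtain a holomorphic function $z(s,y)$ on the bidisc, with $|\operatorname{Re}z|<z_0$ and $z(0,0)=o(1)$. By the Borel–Carathéodory inequality, it is locally bounded, uniformly in $L$. By continuity and uniqueness, for real parameters,
$$\lambda(m,k)=j(k)+hD(0)+hz(s,y).$$

**Step 5. Conclusion.** Since $\bar k$ is a critical point of $j(k)/k$, the functions

$$
\Psi_L(s,y):=\frac1h\Big(\frac{\lambda(m,k)}k-\frac1{\bar c}\Big)
$$

extend to a locally bounded holomorphic family. Along any sequence $L\to+\infty$, a subsequence converges with all derivatives to some $\Psi$. By (7.1), for real arguments,

$$
\Psi(s,0)=\frac{D(s)}{\bar k},\qquad\Psi(s,y)\le\Psi(s,0)-\frac{y^2}{2\bar c\,\bar k^2}.
$$

By the implicit function theorem, $\Psi_L(s,\cdot)$ has a strict local maximum at a point $y_L(s)$, with $y_L\to0$ in $C^2$ near $s=0$. As $\lambda$ is concave in $k$, this gives the global maximum of $\lambda/k$, which is $1/c_{m,L}$. Hence

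$$
\frac1h\Big(\frac1{c_{m,L}}-\frac1{\bar c}\Big)\longrightarrow\frac{D(s)}{\bar k}\quad\text{in $C^2$ near $s=0$.}
$$

We have $D''(0)=3A/4>0$, so $1/c_{m,L}$ is strictly convex on a fixed neighbourhood of $s=0$. By Theorem 2.4, all optimal coefficients eventually lie in this neighbourhood. Thus there is no sequence $L\to+\infty$ along which uniqueness fails. ∎

### 7.2 Rough landscapes (Theorem 2.7)

Here $\bar k=\bar c=\kappa=2$ and $\bar\lambda=1$. Section 3 applies, since it does not differentiate $r$.

**Step 1. The expansion.** Let $\gamma$ be the periodic solution of $\gamma-\delta^2\gamma''=O$, that is, the convolution of $O$ with $e^{-|x|/\delta}/(2\delta)$. Put $l=\gamma-O$. Then $l$ and $\delta\gamma'$ tend uniformly to $0$. By Parseval's identity, the sum in (i) equals

$$
G:=\int_0^1\big(|l|^2+\delta^2|\gamma'|^2\big).
$$

For the lower bound, apply Lemma 3.2 to the loop $t\mapsto(2t,\gamma(2t)+\sqrt{h/2}\,Z)$ on $[0,1/2]$, with $\omega=1$ and $Z$ as in Section 5.2. We find

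$$
\mathcal N=\tfrac12,\qquad2\mathcal K=1+\delta^2\!\int|\gamma'|^2,\qquad2\mathcal P=1+\int|l|^2+\big(\tfrac12+2\iota\big)Ph+o(h).
$$

Letting $\iota\to1/4$ gives $c_{m,L}\ge2-(1+o(1))(Ph+G)$.

For the upper bound, let $w(x)$ be the small root of $2w+2w^2=|l|^2-\delta^2|\gamma'|^2+Ph$, and take

$$
S=\int_0^x\big(1+w+\delta^2|\gamma'|^2\big)+\delta^2\gamma'\cdot(\theta-\gamma).
$$

Its slope is $1+(\frac12+o(1))(Ph+G)$. Since $\partial_xS=1+w+l\cdot(\theta-\gamma)$, we get

$$
\mathcal H[S]\le2+Ph-(1-2|l|^2)\,|\theta-\gamma|^2 .
$$

The proof of Lemma 5.1 gives $E_h(x;|\theta-\gamma|^2)\ge Ph-Ch^2$, uniformly in $x$. So the bound of Lemma 3.1 is at most $2+o(h)$. Hence $\widehat c(h,\delta)\le2-(1+o(1))(Ph+G)$, which proves (i).

**Step 2. The exponents.** Put $u=L\sqrt m$ and $\phi(y)=1/(1+y^2)$. For the function $O$ of (ii), the right-hand side of (i) is

$$
F_L(u)=\frac uL+\frac12\sum_{i\ge0}b^{-2i\alpha}\,\phi\Big(\frac u{2\pi b^i}\Big)\asymp\frac uL+u^{-2\alpha}.
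$$

As in the proof of Theorem 2.4, optimal coefficients exist for large $L$, and they minimise $F_L$ up to a factor $1+o(1)$. They therefore satisfy $u\asymp L^{1/(1+2\alpha)}$, which is (ii).

**Step 3. Non-uniqueness.** Suppose that the optimum is unique for all large $L$. The speed is continuous where $k^0>0$, and the maximisers stay locally in compact sets. So the optimal $u$ depends continuously on $L$. As it tends to $+\infty$, it takes the value $u_n=\pi b^n/2$ at some period $L_n$, for every large $n$.

The function $\phi$ is concave on $[0,3/8]$, and
$$\phi(\tfrac14)-\tfrac12\big(\phi(\tfrac18)+\phi(\tfrac38)\big)>\tfrac1{100}.$$
We use concavity for the terms $i>n$, and $\phi(y)\le y^{-2}$ for the terms $i<n$. This gives

$$
F_{L_n}(u_n)-\frac{F_{L_n}(u_n/2)+F_{L_n}(3u_n/2)}2\ge\frac{b^{-2n\alpha}}2\Big(\frac1{100}-64\sum_{i\ge1}b^{-2i(1-\alpha)}\Big).
$$

For large $b$, the bracket is positive. Moreover, $F_{L_n}(u_n)\asymp b^{-2n\alpha}$ by Step 2. So one of $u_n/2$ and $3u_n/2$ lowers $F_{L_n}$ by a fixed proportion. By (i), it gives a larger speed than $u_n$ for large $n$. This contradiction proves (iii). ∎

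## References

[1] S. Agmon. *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*. Princeton University Press, 1982.

[2] M. Alfaro, J. Coville and G. Raoul. Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait. *Comm. Partial Differential Equations* 38 (2013).

[3] M. Alfaro and G. Peltier. Populations facing a nonlinear environmental gradient: steady states and pulsating fronts. *Math. Models Methods Appl. Sci.* 32 (2022).

[4] N. Boutillon. Qualitative properties of the spreading speed of a population structured in space and in phenotype. arXiv preprint, 2024.

[5] N. Boutillon and L. Rossi. Reaction-diffusion model for a population structured in phenotype and space I – Criterion for persistence. arXiv:2409.20118.

[6] M. D. Donsker and S. R. S. Varadhan. On a variational formula for the principal eigenvalue for operators with maximum principle. *Proc. Natl. Acad. Sci. USA* 72 (1975).

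[7] M. H. Duong, N. Balabanova and B. van Rensburg. Global dynamics of trait-structured generalised Lotka-Volterra systems with trait-independent interactions. arXiv:2607.25573.

[8] J. Gärtner and M. I. Freidlin. On the propagation of concentration waves in periodic and random media. *Soviet Math. Dokl.* 20 (1979).

[9] I. C. Gohberg and E. I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouché. *Math. USSR-Sb.* 13 (1971).

[10] F. Hamel, G. Nadin and L. Roques. A viscosity solution method for the spreading speed formula in slowly varying media. *Indiana Univ. Math. J.* 60 (2011).

[11] C. J. Holland. A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions. *Comm. Pure Appl. Math.* 31 (1978).

[12] K. Ishii, H. Matsuda, Y. Iwasa and A. Sasaki. Evolutionarily stable mutation rate in a periodically changing environment. *Genetics* 121 (1989).

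[13] R. Lande and S. Shannon. The role of genetic variation in adaptation and population persistence in a changing environment. *Evolution* 50 (1996).

[14] S. Liu and Y. Lou. Classifying the level set of principal eigenvalue for time-periodic parabolic operators and applications. *J. Funct. Anal.* 282 (2022).

[15] L. Modica. The gradient theory of phase transitions and the minimal interface criterion. *Arch. Ration. Mech. Anal.* 98 (1987).

[16] G. Nadin. The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator. *SIAM J. Math. Anal.* 41 (2010).

[17] B. Simon. Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions. *Ann. Inst. H. Poincaré Sect. A* 38 (1983).
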